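# Hardness of learning quantum Hamiltonians from their marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a local quantum Hamiltonian whose Gibbs state has prescribed local marginals. This is the computational step in maximum-entropy Hamiltonian learning and in the training of quantum Boltzmann machines. It is known to be NP-hard, because it contains its classical counterpart, and it can be solved with an oracle for quantum partition functions. We close this gap. For pairwise Hamiltonians on qubits, the problem is polynomial-time equivalent to approximating the quantum partition function, and it is QMA-hard on graphs of degree at most 8. This holds even when the input is promised to be the exact marginals of a Gibbs state, at inverse-polynomial distance from every inconsistent input, and any Hamiltonian that nearly reproduces them is accepted.

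A reduction must produce consistent marginals, although testing consistency is itself QMA-hard. We construct marginals that are consistent for an elementary reason, but whose maximum-entropy extension contains a solution of the hard instance. The construction rests on one correlation that the marginals do not reveal.

## 1 Introduction

Gibbs states of local Hamiltonians describe quantum matter in equilibrium, and they are the quantum counterpart of undirected graphical models. A Hamiltonian on $n$ qubits with pairwise interactions has $O(n^2)$ coefficients. These are determined by the one- and two-qubit marginals of its Gibbs state.

Two computational tasks arise. The *forward problem* is to compute the marginals, or the partition function, from the coefficients. The *backward problem* is to compute the coefficients from the marginals. The backward problem is Jaynes' maximum-entropy inference. It underlies the first sample-efficient Hamiltonian learning algorithm, due to Anshu, Arunachalam, Kuwahara and Soleimanifar [1], as well as recent refinements [2, 3]. It is also the task of training a fully visible quantum Boltzmann machine by minimizing relative entropy [4, 5].

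Bravyi, Chowdhury, Gosset and Wocjan [6] showed that the forward problem, which is QMA-hard, is equivalent to approximately counting the witnesses of a QMA verifier. Less is known about the backward problem. It reduces to the forward problem by convex optimization [1, 5]. To our knowledge, the best lower bound is the NP-hardness inherited from classical models, proved by Bresler, Gamarnik and Shah [7] and by Montanari [8]. This leaves open whether fitting a quantum model is any harder than fitting a classical one.

We show that the two quantum problems are equivalent. In particular, an NP oracle does not suffice to fit a quantum model unless $\mathsf{QMA}\subseteq\mathsf{BPP}^{\mathsf{NP}}$. For classical models it does suffice, since it gives approximate counting.

Several related results address different questions. Deciding whether local density matrices are consistent is QMA-complete [9, 10]. This does not imply that fitting is hard, since the marginals of an actual state are always consistent. Singh and Vishnoi [11] reduce classical approximate counting to maximum-entropy computation, given a separation oracle for the marginal polytope. Finally, bounded-degree Hamiltonians at constant temperature can be learned efficiently from copies of their Gibbs states, using measurements beyond the marginals [12].

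As in [7, 8], our reduction treats a solver for the backward problem as a gradient oracle for the entropy, and uses it to evaluate the variational formula for the log-partition function. The difficulty is that the solver may be called only on consistent marginals. In [7] this is ensured by a repulsion property of the independent set polytope, and in [8] by restricting to an explicit set of feasible marginals. Neither method applies directly to a QMA-hard Hamiltonian. Its low-temperature marginals lie next to the boundary of the consistent set, and locating that boundary is the hard problem itself.

We therefore enlarge the system. Two classical flags switch the hard instance on when both equal $+1$. The marginals fix the law of each flag but not their correlation. If the instance is on half of the time, the prescribed marginals are met by a trivial state. The entropy, however, strongly favors switching it on as rarely as possible, and the same marginals then require a state that solves the instance. To keep all interactions pairwise we use weakly excited auxiliary qubits, similar to the mediators in perturbation gadgets [13].

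## 2 Main result

Place a qubit on each of the $n$ vertices of a graph $G$. Let $\mathcal P$ be the set of non-identity Pauli operators supported on a vertex or an edge, and let $d=|\mathcal P|$. For $\theta\in\mathbb R^{\mathcal P}$ define
$$
H_\theta=\sum_{P\in\mathcal P}\theta_PP,\qquad \Phi(\theta)=\ln\operatorname{Tr}e^{H_\theta},\qquad \rho_\theta=e^{H_\theta-\Phi(\theta)}.
$$
The sign and the inverse temperature are absorbed into $\theta$. All logarithms are natural.

The *mean vector* of a state $\sigma$ is $(\operatorname{Tr}\sigma P)_{P\in\mathcal P}$. It specifies the reduced density matrices on all vertices and edges. We write $\mu_\theta$ for the mean vector of $\rho_\theta$. The convex set $\mathcal M$ of all mean vectors is the *marginal body*. A vector $\mu$ is *$\gamma$-deep* if $\mathcal M$ contains the $\ell_\infty$-ball of radius $\gamma$ around $\mu$. Every $\gamma$-deep vector equals $\mu_\theta$ for some $\theta$ with $\|\theta\|_1\le n/\gamma$ (Lemma 3.1).

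**Definition 2.1.** In the problem FIT, the input is a graph $G$, numbers $\gamma,\epsilon\in(0,1)$, and a rational vector $\mu$ promised to be $\gamma$-deep. The output is any $\hat\theta$ with $\|\mu_{\hat\theta}-\mu\|_\infty\le\epsilon$. Polynomial time means polynomial in the input length, $1/\gamma$ and $1/\epsilon$.

**Definition 2.2.** In the problem PARTITION, the input is a graph $G$, a rational vector $\theta$, and $\kappa\in(0,1)$. The output is $\Phi(\theta)$ to additive error $\kappa$. Polynomial time means polynomial in the input length, $\|\theta\|_1$ and $1/\kappa$.

A randomized or quantum algorithm also receives a failure probability, and may take time polynomial in its inverse.

FIT asks little of a solver. Its input is exact, it may behave arbitrarily near the boundary of $\mathcal M$, and it need not recover the true coefficients. Recovering them to $\ell_1$-error $\epsilon$ would solve FIT, by (3.2) below.

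**Theorem 2.3.** *FIT and PARTITION are equivalent under deterministic polynomial-time Turing reductions. Moreover, FIT is QMA-hard under such reductions on graphs of maximum degree 8. Every query made by the reductions satisfies the promise.*

The hardness survives when the solver is given the state itself and is allowed a nearly extensive error. Let $D(\cdot\|\cdot)$ denote quantum relative entropy.

**Corollary 2.4.** *Fix $\alpha\in(0,1)$. Suppose a polynomial-time quantum algorithm is given a graph of maximum degree 8, a number $\gamma$, and copies of a state $\sigma$ whose mean vector is $\gamma$-deep, and finds $\hat\theta$ with*
$$
D(\sigma\|\rho_{\hat\theta})\le\min_\theta D(\sigma\|\rho_\theta)+n^{1-\alpha}.
$$
*Then $\mathsf{QMA}=\mathsf{BQP}$.*

Section 3 collects the facts that we use. Section 4 gives the reduction, and Section 5 proves its main estimate. Routine proofs, including that of the corollary, are in the Supplementary Material.

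## 3 Background

### 3.1 Gibbs states and conjugate duality

Let $S$ denote von Neumann entropy. For $\mu\in\mathcal M$, let $S^*(\mu)$ be the largest entropy of a state with mean vector $\mu$. The function $S^*$ is concave and takes values in $[0,n]$.

The Gibbs variational principle states that
$$
\ln\operatorname{Tr}e^H=\max_\rho\,\{S(\rho)+\operatorname{Tr}\rho H\},
$$
with the maximum attained at the Gibbs state. Consequently
$$
S^*(\nu)\le S^*(\mu_\theta)-\langle\theta,\nu-\mu_\theta\rangle\qquad\text{for all }\nu\in\mathcal M. \tag{3.1}
$$

We also use that $\nabla\Phi(\theta)=\mu_\theta$, and that for Hermitian $H,V$ the second derivative of $t\mapsto\ln\operatorname{Tr}e^{H+tV}$ lies in $[0,\|V\|^2]$. The latter is the standard bound on the Duhamel two-point function [14]. Thus the Hessian of $\Phi$ is positive semidefinite with diagonal entries at most 1, and
$$
\|\mu_\theta-\mu_{\theta'}\|_\infty\le\|\theta-\theta'\|_1. \tag{3.2}
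$$

The next lemma shows that an answer to FIT is an approximate gradient of the entropy.

**Lemma 3.1.** *Let $\mu$ be $\gamma$-deep, and let $\ell(\theta)=\Phi(\theta)-\langle\theta,\mu\rangle$.*

*(a) The function $\ell$ has a minimizer $\theta$. It satisfies $\mu_\theta=\mu$ and $\|\theta\|_1\le n/\gamma$.*

*(b) If $\ell(\hat\theta)\le\min\ell+\epsilon^2/2$, then $\|\mu_{\hat\theta}-\mu\|_\infty\le\epsilon$.*

*(c) If $\|\mu_{\hat\theta}-\mu\|_\infty\le\epsilon\le\gamma/2$, then $\|\hat\theta\|_1\le2n/\gamma$ and*
$$
S^*(\nu)\le S^*(\mu)-\langle\hat\theta,\nu-\mu\rangle+3\epsilon n/\gamma\qquad\text{for all }\nu\in\mathcal M.
$$

### 3.2 Hardness of the partition function

An *XY Hamiltonian* has the form $\sum_{\{i,j\}}J_{ij}(X_iX_j+Y_iY_j)$, with real couplings of either sign. We need two known results.

**Theorem 3.2** (Piddock and Montanaro [15]). *It is QMA-hard to estimate, to inverse-polynomial additive error, the lowest eigenvalue of an XY Hamiltonian on the square lattice with polynomially bounded couplings.*

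**Theorem 3.3** (Cubitt, Montanaro and Piddock [16]). *Given a pairwise qubit Hamiltonian $H$ with polynomially bounded coefficients and an inverse-polynomial $\kappa$, one can compute in polynomial time a number $c$ and an XY Hamiltonian $H'$, on some graph and with polynomially bounded couplings, such that*
$$
|\ln\operatorname{Tr}e^{H'}-\ln\operatorname{Tr}e^{H}-c|\le\kappa.
$$

Theorem 3.3 combines two statements of [16]: the XY interaction efficiently simulates every local Hamiltonian, and simulation approximately preserves the partition function up to a known factor.

## 4 Reduction by optimizing over a slice of the marginal body

**Proposition 4.1.** *Let $H$ be an XY Hamiltonian with rational couplings on a graph of maximum degree $\Delta\ge2$. Then $\ln\operatorname{Tr}e^H$ can be computed to additive error $\kappa$, in time polynomial in the input length, $\sum|J_{ij}|$ and $1/\kappa$, using queries to FIT on a graph of maximum degree at most $2\Delta$.*

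The theorem follows quickly.

*Proof of Theorem 2.3.* Proposition 4.1 and Theorem 3.3 reduce PARTITION to FIT. The converse is the usual convex optimization, given in Section A.2.

For a Hamiltonian $H$ on $p$ qubits, $-\beta^{-1}\ln\operatorname{Tr}e^{-\beta H}$ is within $p/\beta$ of the lowest eigenvalue. Taking $\beta$ polynomially large, Theorem 3.2 and Proposition 4.1 with $\Delta=4$ give QMA-hardness. ∎

We now set up the proof of Proposition 4.1. Let $H\neq0$ act on $p$ qubits, called the *data* qubits. To a term $JX_iX_j$ associate $P=X_i$ and $Q=\operatorname{sgn}(J)X_j$, and treat $JY_iY_j$ in the same way. Index the nonzero terms by $a=1,\dots,m$, and put $A_a=(P_a+Q_a)/2$. Then
$$
P_aA_a=Q_aA_a=A_a^2=\tfrac12(I+P_aQ_a), \tag{4.1}
$$
and $A_a^2$ is a projector. After adding a known multiple of the identity, we may assume that
$$
H=\sum_{a=1}^mc_aA_a^2,\qquad c_a\ge0.
$$
Write $F=\ln\operatorname{Tr}e^H$ and $\Lambda=1+\sum_ac_a$, so that $0\le F\le p+\Lambda$. Fix the constants
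$$
w=\frac15,\quad N=\Big\lceil\frac{1000\Lambda}{\kappa}\Big\rceil,\quad n=p+3m+3N,\quad \tau=\frac{\kappa}{100\,m(p+\Lambda)},\quad \delta=\Big(\frac{\kappa\tau}{1000\,\Lambda n}\Big)^2. \tag{4.2}
$$

**The graph.** Besides the data qubits, $G$ has the following vertices.

- Two paths of *flag* qubits, $u_1,\dots,u_{m+N}$ and $v_1,\dots,v_{m+N}$.
- For each $a\le m$, a *probe* qubit $z_a$, joined to $u_a$, to $v_a$, and to the two data qubits on which $A_a$ acts.
- For each $k\le N$, a *ballast* qubit $b_k$, joined to $u_{m+k}$ and $v_{m+k}$.

There are no other edges. In particular, no edge joins the two flag paths, and none joins two data qubits. The graph has $n$ vertices and maximum degree at most $2\Delta$.

**The marginals.** Let $U_k,V_k,B_k$ be the Pauli $Z$ operators on $u_k,v_k,b_k$. For $x\in[0,1]^m$, define $\nu(x)\in\mathbb R^{\mathcal P}$ by the table below, with all other coordinates zero.

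| Operator | Value |
|---|---|
| $U_k,\ V_k$ | $w$ |
| $U_kU_{k+1},\ V_kV_{k+1}$ | $1$ |
| $B_kU_{m+k}$ | $w$ |
| $B_kV_{m+k}$ | $-w$ |
| $Z_{z_a}$ | $1-2\tau^2wx_a$ |
| $Z_{z_a}U_a,\ Z_{z_a}V_a$ | $w-2\tau^2wx_a$ |
| $X_{z_a}P_a,\ X_{z_a}Q_a$ | $2\tau wx_a$ |

Our queries are the vectors $\mu(x)=(1-\delta)\nu(x)$. They depend affinely on $x$.

Let $h$ be the binary entropy function, and put
$$
S_0=\tfrac15\ln5+\tfrac45\ln\tfrac52,\qquad \psi=\tfrac15\ln2+\tfrac45h(\tfrac38),\qquad C=S_0+N\psi+(1-w)p\ln2.
$$
The function that we maximize is
$$
f(x)=\frac{S^*(\mu(x))-C}{w}+\sum_ac_ax_a .
$$

The following proposition, proved in Section 5, is the heart of the argument. Every point of the cube gives a legal query, and yet maximizing over the cube solves the hard problem.

**Proposition 4.2.** *For every $x\in[0,1]^m$, the vector $\mu(x)$ is $(\delta/d)$-deep. The function $f$ is concave, and*
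$$
\Big|\max_{x\in[0,1]^m}f(x)-F\Big|\le\kappa,\qquad |f(0)-p\ln2|\le\kappa .
$$

We also need a standard fact about inexact gradients, proved in Section B.

**Lemma 4.3.** *Let $f:[0,1]^m\to\mathbb R$ be concave, let $L\ge1$ and $\kappa\in(0,1)$, and put $\eta=\kappa^2/(20L)$. Suppose that an oracle returns, for each $x$, a vector $g$ with $\|g\|_1\le L$ and*
$$
f(y)\le f(x)+\langle g,y-x\rangle+\eta\qquad\text{for all }y\in[0,1]^m.
$$
*Then in time polynomial in $m,L,1/\kappa$ one can find $\bar x$ with $f(\bar x)\ge\sup f-\kappa$, and compute $f(\bar x)-f(0)$ to additive error $\kappa$.*

*Proof of Proposition 4.1.* Put $\gamma=\delta/d$ and $L=\Lambda+2n/\gamma$. With $\eta$ as in Lemma 4.3, put $\epsilon=\eta\gamma/(15n)$. Write $\mu(x)=\mu(0)+Mx$. Each row of the matrix $M$ has at most one nonzero entry, of absolute value at most $2\tau w\le w$.

Given $x$, query FIT at $\mu(x)$, obtain $\hat\theta$, and return $g=c-M^{\mathsf T}\hat\theta/w$. The query is legal by Proposition 4.2. By Lemma 3.1(c), $\|g\|_1\le L$, and the inequality in Lemma 4.3 holds with error $3\epsilon n/(\gamma w)=\eta$.

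We therefore obtain $\max f-f(0)$ to error $2\kappa$. By Proposition 4.2, adding $p\ln2$ gives $F$ to error $4\kappa$. Rescaling $\kappa$ completes the proof. ∎

## 5 Proof of Proposition 4.2

In Section 5.1 we realize $\nu(x)$ by two different states, one to prove consistency and one to bound the entropy from below. In Section 5.2 we bound the entropy of every state with mean vector $\mu(x)$.

### 5.1 Two realizations of the marginals

Call an operator on the data *symmetric* if it commutes with $X^{\otimes p}$, $Y^{\otimes p}$ and $Z^{\otimes p}$. The maximally mixed state and the Gibbs state of $H$ are symmetric. Conjugation by each of these three operators sends $A_a$ to $\pm A_a$. Hence $A_a\rho A_a$ is symmetric whenever $\rho$ is. A symmetric operator has zero trace against every one-qubit Pauli operator.

In the probe register, write $|\mathbf0\rangle$ for the all-zero state and $|a\rangle$ for the state in which only $z_a$ equals 1.

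Fix $x\in[0,1]^m$, a number $\omega\in[w,\frac12]$, and a symmetric data state $\rho$. Put
$$
y_a=\operatorname{Tr}\rho A_a^2,\qquad e_a=\frac{\tau^2wx_a}{\omega},\qquad \lambda=1-\sum_ae_a\ge1-m\tau^2.
$$
Suppose that numbers $t_a$ satisfy
$$
0\le t_a\le\tau,\qquad \lambda t_ay_a=\frac{\tau wx_a}{\omega}. \tag{5.1}
$$
Then $q_a:=e_a-\lambda t_a^2y_a\ge0$. Define
$$
W=|\mathbf0\rangle\otimes I+\sum_at_a|a\rangle\otimes A_a,\qquad \xi=\lambda W\rho W^\dagger+\sum_aq_a|a\rangle\langle a|\otimes\rho .
$$
The operator $\xi$ is positive and has trace $\lambda+\sum_ae_a=1$. It is thus a state of the probes and the data.

Define a state $\sigma$ of all $n$ qubits as the following mixture. The flags and ballast are in $Z$-eigenstates, labeled by their eigenvalues.

1. Choose $(U,V)$ equal to $(+,+)$ with probability $\omega$, to $(-,-)$ with probability $\omega-w$, and to each of the other two pairs with probability $(1+w-2\omega)/2$. Set every $U_k$ to $U$ and every $V_k$ to $V$.
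2. Given $(U,V)$, choose the $B_k\in\{\pm1\}$ independently with mean $\frac{w}{1+w-2\omega}\cdot\frac{U-V}{2}$. This lies in $[-1,1]$ because $\omega\le\frac12$.
3. If $U=V=+1$, put the probes and data in the state $\xi$. Otherwise put them in $|\mathbf0\rangle\langle\mathbf0|\otimes I/2^p$.

**Lemma 5.1.** *The mean vector of $\sigma$ is $\nu(x)$.*

*Proof.* An operator containing $X$ or $Y$ on a flag or ballast qubit has mean zero. Steps 1 and 2 give the first four rows of the table, and $\mathbb E B_k=0$.

The probe $z_a$ equals 1 with probability $\omega e_a=\tau^2wx_a$, and only when $U=V=+1$. This gives the next two rows.

For the remaining coordinates, trace the other probes out of $\xi$, and view the result as a $2\times2$ block matrix indexed by $z_a$. The diagonal blocks are nonnegative combinations of $\rho$ and the operators $A_{a'}\rho A_{a'}$, so they are symmetric. Hence $R$ and $Z_{z_a}R$ have mean zero for every one-qubit Pauli operator $R$ on the data.

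The $(1,0)$ block is $\lambda t_aA_a\rho$. Its trace is zero by symmetry. So is its trace against a one-qubit Pauli operator whose type ($X$, $Y$ or $Z$) differs from that of $P_a$: conjugation by the global Pauli operator of the type of $P_a$ reverses the sign of this trace. By (4.1), its trace against $P_a$ or $Q_a$ is the real number $\lambda t_ay_a$. Thus, among the operators containing $X$ or $Y$ on $z_a$, only $X_{z_a}P_a$ and $X_{z_a}Q_a$ can have nonzero mean. By (5.1), their mean is $2\omega\lambda t_ay_a=2\tau wx_a$. ∎

The mean vector does not depend on $\omega$. We first take $\omega$ large.

**Lemma 5.2.** *For every $x\in[0,1]^m$, the vector $\mu(x)$ is $(\delta/d)$-deep.*

*Proof.* Take $\omega=\frac12$ and $\rho=I/2^p$, so that $y_a=\frac12$. Since $\lambda\ge\frac45$, the numbers $t_a=4\tau x_a/(5\lambda)$ satisfy (5.1). Hence $\nu(x)\in\mathcal M$.

Every $\zeta$ with $\|\zeta\|_\infty\le1/d$ is the mean vector of the state $2^{-n}(I+\sum_P\zeta_PP)$. By convexity, $(1-\delta)\nu(x)+\delta\zeta\in\mathcal M$. ∎

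We next take $\omega$ as small as possible.

**Lemma 5.3.** *We have $\max f\ge F-\kappa$ and $f(0)\ge p\ln2-\kappa$.*

*Proof.* Take $\omega=w$. The flags then have entropy $S_0$, and each ballast qubit has conditional entropy $\psi$. Hence $S(\sigma)=C+wS(\xi)$. By concavity, $S^*(\mu(x))\ge(1-\delta)S(\sigma)\ge S(\sigma)-\delta n$. Therefore
$$
f(x)\ge S(\xi)+\sum_ac_ax_a-5\delta n .
$$
The choice $x=0$, $t_a=0$ and $\rho=I/2^p$ gives the second claim.

For the first, let $\rho$ be the Gibbs state of $H$, and set $x_a=y_a/(1+\tau^2\sum_{a'}y_{a'})$. Then $x_a=\lambda y_a$, and (5.1) holds with $t_a=\tau$. In this case $q_a=0$.

The nonzero eigenvalues of $\xi=\lambda W\rho W^\dagger$ are those of the state $\lambda\rho^{1/2}W^\dagger W\rho^{1/2}$. Since $W^\dagger W\succeq I$, this state equals $\lambda\rho+(1-\lambda)\rho'$ for some state $\rho'$. Hence $S(\xi)\ge\lambda S(\rho)$, and
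$$
f(x)\ge\lambda\big(S(\rho)+\operatorname{Tr}\rho H\big)-5\delta n\ge F-m\tau^2(p+\Lambda)-5\delta n\ge F-\kappa. \qquad∎
$$

### 5.2 Bounds on an arbitrary realization

Fix $x$, and let $\sigma$ now be a state of maximum entropy with mean vector $\mu(x)$. We write $\langle O\rangle=\operatorname{Tr}\sigma O$. Dephasing the flags and ballast in the $Z$ basis preserves this mean vector and does not decrease entropy. We may therefore treat $U_k,V_k,B_k$ as classical random variables.

Two consecutive flags on a path disagree with probability $\delta/2$. So, except with probability $n\delta$, all $U_k$ equal $U_1$ and all $V_k$ equal $V_1$. Put
$$
r=\mathbb P(U_1=V_1=-1),\qquad \omega=\mathbb P(U_1=V_1=+1).
$$
Since $\langle U_1\rangle=\langle V_1\rangle=(1-\delta)w$,
$$
\omega=(1-\delta)w+r,\qquad \mathbb P(U_1\ne V_1)=1-(1-\delta)w-2r. \tag{5.2}
$$
Let $\rho$ be the state of the data conditioned on $U_1=V_1=+1$.

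The first lemma shows that any excess $r$ is expensive in entropy.

**Lemma 5.4.**
$$
S(\sigma)\le C+wS(\rho)+2\sqrt r-\frac{Nr}{16}+2m\tau+4n\sqrt\delta .
$$

*Proof.* Conditioning on classical variables does not increase entropy on average. Together with the chain rule and subadditivity, this gives
$$
\begin{aligned}
S(\sigma)\le{}& S(U_1,V_1)+\sum_k\big[S(U_{k+1}|U_k)+S(V_{k+1}|V_k)\big]\\
&+\sum_kS(B_k|U_{m+k},V_{m+k})+\sum_aS(z_a)+S(\text{data}\,|\,U_1,V_1).
\end{aligned}
$$
We bound the terms in turn, using $h(t)\le2\sqrt t$.

*Flags.* First reveal whether $(U_1,V_1)=(-,-)$. Bound the remaining entropy by the cross entropy with respect to the law $(\frac15,\frac25,\frac25)$. By (5.2) and $\ln5<2\ln\frac52$,
$$
S(U_1,V_1)\le h(r)+\omega\ln5+\mathbb P(U_1\neq V_1)\ln\tfrac52\le S_0+2\sqrt r+\delta .
$$
The other flags contribute at most $n\,h(\delta/2)\le2n\sqrt\delta$.

*Ballast.* Define $s$ by $\tanh s=\frac14$. Then $\ln\cosh s=\frac12\ln\frac{16}{15}\in[\frac1{32},\frac1{30}]$.

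Every $\pm1$-valued variable $B$ satisfies $S(B)+t\,\mathbb EB\le\ln(2\cosh t)$, with equality when $\mathbb EB=\tanh t$. The equality case gives
$$
\psi=\ln2+(1-w)\ln\cosh s-sw.
$$
Apply the inequality to $B_k$ conditionally, with $t=s(U_{m+k}-V_{m+k})/2$, and average. By (5.2),
$$
\begin{aligned}
S(B_k|U_{m+k},V_{m+k})&\le\ln2+\mathbb P(U_{m+k}\ne V_{m+k})\ln\cosh s-(1-\delta)sw\\
&\le\psi-\frac r{16}+n\delta .
\end{aligned}
$$

*Probes.* The probe $z_a$ equals 1 with probability $(1-\delta)\tau^2wx_a+\delta/2\le\tau^2$. Hence $S(z_a)\le2\tau$.

*Data.* Since $\omega\ge(1-\delta)w$,
$$
S(\text{data}\,|\,U_1,V_1)\le p\ln2-\omega\big(p\ln2-S(\rho)\big)\le(1-w)p\ln2+wS(\rho)+p\delta .
$$

Add these bounds. As $n\sqrt\delta\le1$, the terms involving $\delta$ total at most $\delta+2n\sqrt\delta+n^2\delta+p\delta\le4n\sqrt\delta$. ∎

The second lemma shows that when $r$ is small, the probes certify the two-qubit correlations of $\rho$.

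**Lemma 5.5.** *For every $a$,*
$$
wx_a\le w\operatorname{Tr}\rho A_a^2+r+7n\sqrt\delta/\tau .
$$

*Proof.* Let $\Pi=|1\rangle\langle1|$ on $z_a$, and let $E$ be the projector onto $U_a=V_a=+1$. From the definition of $\mu(x)$,
$$
\langle\Pi\rangle\le\tau^2wx_a+\delta,\qquad \Big\langle\Pi\,\frac{I-U_a}2\Big\rangle=\Big\langle\Pi\,\frac{I-V_a}2\Big\rangle=\frac\delta4 .
$$
In particular, $\langle\Pi(I-E)\rangle\le\delta$. Since $X_{z_a}=\Pi X_{z_a}+X_{z_a}\Pi$, we also have
$$
(1-\delta)\tau wx_a=\tfrac12\langle X_{z_a}A_a\rangle=\operatorname{Re}\langle\Pi X_{z_a}A_a\rangle .
$$

Put $\chi=\langle EA_a^2\rangle\le1$. Split the last expectation as
$$
\langle\Pi\cdot X_{z_a}A_aE\rangle+\langle\Pi(I-E)\cdot X_{z_a}A_a\rangle,
$$
and apply the Cauchy–Schwarz inequality $|\langle O_1^\dagger O_2\rangle|^2\le\langle O_1^\dagger O_1\rangle\langle O_2^\dagger O_2\rangle$ to each part. This gives
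$$
(1-\delta)\tau wx_a\le\sqrt{\langle\Pi\rangle\chi}+\sqrt\delta\le\tau\sqrt{wx_a\chi}+2\sqrt\delta .
$$
Hence $wx_a\le\frac12(wx_a+\chi)+3\sqrt\delta/\tau$, that is, $wx_a\le\chi+6\sqrt\delta/\tau$.

Finally, $(U_a,V_a)=(U_1,V_1)$ except with probability $n\delta$. By (5.2),
$$
\chi\le\omega\operatorname{Tr}\rho A_a^2+n\delta\le w\operatorname{Tr}\rho A_a^2+r+n\delta. \qquad∎
$$

### 5.3 Finishing the proof of Proposition 4.2

Lemma 5.2 gives the depth of $\mu(x)$. The function $f$ is concave because $S^*$ is concave and $\mu(x)$ is affine. Lemma 5.3 gives the two lower bounds.

For the upper bounds, multiply the inequality of Lemma 5.5 by $c_a$, sum over $a$, and add Lemma 5.4:
$$
wf(x)\le w\big(S(\rho)+\operatorname{Tr}\rho H\big)+\Big(2\sqrt r-\frac{Nr}{16}+\Lambda r\Big)+2m\tau+\frac{11\Lambda n\sqrt\delta}{\tau}.
$$
The first term is at most $wF$, by the variational principle. Since $N\ge32\Lambda$, the second is at most $2\sqrt r-Nr/32\le32/N$. By (4.2), the last three terms total at most $(0.032+0.02+0.011)\kappa<w\kappa$. Thus $f(x)\le F+\kappa$.

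For $x=0$, Lemma 5.4 alone gives $f(0)\le S(\rho)+\kappa\le p\ln2+\kappa$. ∎

## 6 Discussion

Fitting a pairwise quantum model to consistent marginals is exactly as hard as approximating a quantum partition function. No general fitting method can therefore be substantially cheaper than the forward computations used by gradient-based training.

Our instances have polynomially large coefficients, or equivalently inverse-polynomial temperature. The theorem does not give QMA-hardness when the degree, the coefficients and the temperature are all constant. Such a result would imply QMA-hardness of the partition function in the same regime, which to our knowledge is open. It would also be interesting to treat marginals specified on all pairs of qubits, where the correlation between the flags can no longer be hidden in this way.

# Supplementary Material

## A Miscellaneous proofs

### A.1 Proof of Lemma 3.1

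(a) The vector $\mu+\gamma\operatorname{sgn}\theta$ lies in $\mathcal M$, so the variational principle gives $\ell(\theta)\ge\gamma\|\theta\|_1$. Also $\ell(0)\le n$. Hence a minimizer exists and satisfies $\|\theta\|_1\le n/\gamma$. At the minimizer, $\nabla\ell(\theta)=\mu_\theta-\mu=0$.

(b) Let $g$ be a coordinate of $\nabla\ell(\hat\theta)$. The second derivative of $\ell$ in that coordinate is at most 1, so changing it by $-g$ decreases $\ell$ by at least $g^2/2$. Thus $|g|\le\epsilon$.

(c) Write $\hat\mu=\mu_{\hat\theta}$, which is $(\gamma/2)$-deep. Taking $\nu=\hat\mu+(\gamma/2)\operatorname{sgn}\hat\theta$ in (3.1) gives $\|\hat\theta\|_1\le2n/\gamma$.

Put $t=\epsilon/\gamma$ and $\mu'=\mu-(\hat\mu-\mu)/t\in\mathcal M$. Then $\mu=(\hat\mu+t\mu')/(1+t)$. Concavity gives $S^*(\hat\mu)\le(1+t)S^*(\mu)\le S^*(\mu)+\epsilon n/\gamma$. Also $|\langle\hat\theta,\hat\mu-\mu\rangle|\le2\epsilon n/\gamma$. Substituting both bounds in (3.1) proves the claim. ∎

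### A.2 Reduction from FIT to PARTITION

Put $R=n/\gamma$ and $\theta(x)=R(2x-\mathbf1)$ for $x\in[0,1]^d$. By Lemma 3.1(a) and (b), it suffices to maximize the concave function $-\ell(\theta(x))$ to error $\epsilon^2/2$. Its gradient is $2R(\mu-\mu_{\theta(x)})$.

Evaluate $\Phi$ to error $t^2$ at $\theta$ and at the point obtained by increasing $\theta_P$ by $t$. The difference quotient estimates the $P$-coordinate of $\mu_\theta$ to error at most $3t$. Apply Lemma 4.3 with $\kappa=\epsilon^2/2$, $L=6Rd$ and $t=\eta/(6Rd)$. The estimated gradient has $\ell_1$-norm at most $L$ and $\ell_1$-error at most $\eta$, as required. ∎

### A.3 Proof of Corollary 2.4

We use the assumed algorithm to answer the queries made in Proposition 4.1.

First, a state with mean vector $\mu(x)$ can be prepared efficiently, to exponentially small error. Take the state of Lemma 5.2 with probability $1-\delta$, and the maximally mixed state otherwise. All mixture weights are explicit. The only component that is not diagonal is proportional to $WW^\dagger$, and it is prepared as follows.

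1. Start with maximally mixed data, the probes in the state proportional to $|\mathbf0\rangle+\sum_at_a|a\rangle$, and an extra qubit in $|+\rangle$.
2. Controlled on $|a\rangle$, apply $P_a$ or $Q_a$ according to the value of the extra qubit.
3. Measure the extra qubit in the $X$ basis, and start again unless the outcome is $|+\rangle$.

A successful trial applies an operator proportional to $W$. Each trial succeeds with probability at least $1/(1+m\tau^2)\ge\frac12$.

Let $\sigma$ be the resulting state with mean vector $\mu(x)$, and let $K=\lceil(2n/\epsilon^2)^{1/\alpha}\rceil$. Run the algorithm on $K$ disjoint copies of $G$ and the state $\sigma^{\otimes K}$, whose mean vector is still $\gamma$-deep. Let $(\theta^1,\dots,\theta^K)$ be the output. Since $D(\sigma\|\rho_\theta)=\ell(\theta)-S(\sigma)$, and relative entropy is additive over the copies,
$$
\frac1K\sum_{k=1}^K\big(\ell(\theta^k)-\min\ell\big)\le\frac{(Kn)^{1-\alpha}}K\le\frac{\epsilon^2}2 .
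$$
By convexity and Lemma 3.1(b), the average of the $\theta^k$ answers the query. Taking the failure probability small enough for a union bound over all queries, we solve the problem of Theorem 3.2 in quantum polynomial time. ∎

## B Proof for the projected gradient method

*Proof of Lemma 4.3.* Round the entries of each oracle answer toward zero, to multiples of $\eta/m$. This keeps all numbers of polynomial length and replaces $\eta$ by $2\eta$.

Put $s=\kappa/(2L^2)$ and $T=\lceil4mL^2/\kappa^2\rceil$. Start from $x^1=0$. Let $x^{t+1}$ be the Euclidean projection of $x^t+sg^t$ onto the cube, where $g^t$ is the answer at $x^t$. For every $y$ in the cube,
$$
\|x^{t+1}-y\|_2^2\le\|x^t-y\|_2^2-2s\langle g^t,y-x^t\rangle+s^2L^2 .
$$
Sum over $t\le T$, and let $\bar x$ be the average of $x^1,\dots,x^T$. By concavity,
$$
f(y)-f(\bar x)\le\frac1T\sum_{t=1}^T\langle g^t,y-x^t\rangle+2\eta\le\frac m{2sT}+\frac{sL^2}2+2\eta\le\kappa .
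$$

To estimate the value, put $K=\lceil4L/\kappa\rceil\le5L/\kappa$. Let $g_k$ be the answer at $y_k=(k/K)\bar x$, for $0\le k\le K$. Then
$$
\frac{\langle g_{k+1},\bar x\rangle}K-2\eta\le f(y_{k+1})-f(y_k)\le\frac{\langle g_k,\bar x\rangle}K+2\eta .
$$
Summing over $k<K$ shows that $\frac1K\sum_{k<K}\langle g_k,\bar x\rangle$ is within $2L/K+2K\eta\le\kappa$ of $f(\bar x)-f(0)$. ∎
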